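\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cur}{\mathrm{cur}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Corollary \ref{CY}}
\newtheorem*{introC}{Theorem \ref{iso}}

\title{Segre invariants of tensor powers of a stable bundle}
\author{Claude}
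\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tensor powers of a stable bundle over a complex projective manifold are direct sums of stable bundles. We determine how stable these summands are. Let $P_\lambda$ be the bundle of highest weight $\lambda$ associated to a stable principal bundle with full holonomy. When no flat factor of the holonomy acts, the least slope gap over subsheaves of all ranks is comparable to the smallest nonzero coefficient of $\lambda$. The lower bound persists on all generically finite covers. In particular, the slope gaps of the symmetric powers of the tangent bundle of a Calabi--Yau or hyperk\"ahler manifold grow linearly. When a flat factor acts, as always happens over a curve, the gap is bounded, and we determine it up to a logarithmic factor. The main tool is a sharp isoperimetric inequality for Borel-stable subspaces of irreducible representations.
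\end{abstract}

\maketitle

\section{Introduction}

This paper gives a quantitative form of the theorem that tensor operations preserve stability. We estimate the Segre invariants of all the vector bundles associated to one stable principal bundle, over a base of any dimension.

Let $X$ be a complex projective manifold of dimension $d$ with an ample line bundle $H$, and write $\deg F=c_1(F)\cdot H^{d-1}$. For a vector bundle $W$ of rank $n$ and for $0<k<n$, the \textit{Segre invariant} is
\[
s_k(W) \ := \ \min\{k\deg W-n\deg F \ : \ F\subset W \text{ a subsheaf of rank } k\}.
\]
We define the \textit{slope gap} of $W$ by
\[
\gamma(W) \ := \ \min_{0<k<n}\frac{s_k(W)}{k(n-k)} \ = \ \min_F \big(\mu(W/F)-\mu(F)\big).
\]
Thus $W$ is stable if and only if $\gamma(W)>0$. Over a curve of genus $g$, one has $s_k(W)\le g\,k(n-k)$ by Mukai--Sakai \cite{MS}, and $s_k(W)\ge (g-1)k(n-k)$ for general $W$ by Hirschowitz \cite{Hir}. Holla and Narasimhan \cite{HN} extended the upper bound to parabolic reductions of principal bundles. Choe and Hitching \cite{CH} found the sharp bound for Lagrangian subbundles of orthogonal bundles of odd rank. They also noticed that the maximal subbundles of a general orthogonal bundle are usually not Lagrangian. So the subsheaves of an associated vector bundle pose a separate problem from the reductions of the principal bundle. We study this problem for all representations at once.

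Let $G$ be a connected complex reductive group and $P$ a principal $G$-bundle over $X$. For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible representation and $P_\lambda$ the associated vector bundle. We call $P$ \textit{totally stable} if every $P_\lambda$ is stable. This is a condition of full holonomy; compare Balaji--Koll\'ar \cite{BK}. For instance, if $X$ is simply connected, every stable vector bundle is associated to a totally stable $P$, and the stable summands of its tensor powers are among the $P_\lambda$. Stability alone gives only $\gamma(P_\lambda)\ge 4/n^2$, where $n=\dim V_\lambda$.

A simple ideal $\fg_j$ of the Lie algebra of $G$ is called \textit{flat} if $d=1$ or $c_2(P(\fg_j))\cdot H^{d-2}=0$, and \textit{curved} otherwise. We say that $\lambda$ is \textit{curved} if every flat ideal acts trivially on $V_\lambda$. Write $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$, where the $\alpha_i$ are the simple roots, and put
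\[
|\lambda| \ := \ \sum_i|\lambda_i|, \qquad m(\lambda) \ := \ \min\{\lambda_i:\lambda_i\neq0\}.
\]
For $G=\GL_r$, the number $m(\lambda)$ is the least nonzero difference between consecutive rows of the partition. Our main result is the following.

\begin{introA}
Let $P$ be totally stable. There are constants $c,C>0$ with the following properties, for every dominant $\lambda$ with $n=\dim V_\lambda\ge2$.
\begin{enumerate}
\item If $\lambda$ is curved, then $c\,m(\lambda)\le\gamma(P_\lambda)\le C\,m(\lambda)$, and
\[
c\,m(\lambda)\,k(n-k) \ \le \ s_k(P_\lambda) \ \le \ C\,|\lambda|\,k(n-k) \qquad (0<k<n).
\]
\item If $\lambda$ is not curved, then $c\,(\log n)^{-2}\le\gamma(P_\lambda)\le C$.
\end{enumerate}
\end{introA}

The lower bound in (1) survives pullback by any generically finite morphism, with $c$ replaced by $c$ times the degree (Proposition \ref{lower}). Here is a special case of the theorem.

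\begin{introB}
Suppose that $d\ge2$ and that $X$ is Calabi--Yau or hyperk\"ahler, with holonomy $\mathrm{SU}(d)$ or $\mathrm{Sp}(d/2)$. There is a constant $c>0$ such that, for all $m\ge1$, every subsheaf $F$ of rank $k$ of the rank $n$ bundle $\Sym^m\Omega_X$ satisfies
\[
\deg F \ \le \ -c\,m\,\frac{k(n-k)}{n}.
\]
For all $m$ and $k$, this is optimal up to the value of $c$.
\end{introB}

The closest earlier results concern subsheaves of rank one. Nakayama \cite{Nak} showed that the cotangent bundle of a K3 surface is not pseudoeffective. H\"oring and Peternell \cite{HP} extended this to the manifolds above, and more generally to bundles of degree zero with stable symmetric powers and $c_2\cdot H^{d-2}\neq0$. This is essentially the case $k=1$ of the corollary. When $d=2$, the classical Wronskian reduces the general case to that one. For other groups, the passage from rank one to arbitrary rank rests on the following inequality. If $B\subset G$ is a Borel subgroup and $U$ is a $B$-stable subspace of a $G$-module, we write $w(U)$ for the weight of $\det U$.

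\begin{introC}
There is a constant $c>0$, depending only on $G$, such that every $B$-stable subspace $U\subset V_\lambda$ of dimension $k$, with $0<k<n=\dim V_\lambda$, satisfies
\[
|w(U)| \ \ge \ c\,m(\lambda)\,\frac{k(n-k)}{n}.
\]
\end{introC}

To prove it, we show by a commutator estimate that if $w(U)$ is small, then the weights of $U$ are distributed like those of $V_\lambda$. We then degenerate $U$ to a monomial module, as in the theory of generic initial ideals \cite{Green}, and use induction on a Levi subgroup.

The lower bound in Theorem \ref{main} (2) has a different source. It combines Varj\'u's spectral estimate \cite{Var} with a device used by Lubotzky and Zelmanov \cite{LZ} for dimension expanders, namely applying a spectral gap to an orthogonal projection. We have not been able to remove the logarithm for every $P$. We remove it for very general bundles over a curve with simple adjoint group, and this bounds the invariant of \cite{CH} on all covers of the curve.

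The plan is as follows. In \S2 we quote the results on holonomy and spectral gaps that we need. In \S3 we prove Theorem \ref{iso}. In \S4 we bound subsheaves of rank one, uniformly in the weight. In \S5 we combine these to obtain Theorem \ref{main}, and in \S6 we return to curves.

\section{Totally stable bundles}

In this section we collect the known facts used later.\\

\noindent\textbf{Notation:} We fix a K\"ahler form $\omega$ in $c_1(H)$, a maximal torus $T\subset B$, and a maximal compact subgroup $K\subset G$ such that $T_K=T\cap K$ is a maximal torus of $K$. The adjoint group of $K$ is denoted by $K_\ad$. The letters $c$ and $C$ stand for positive constants which may change from line to line. In \S3 they depend only on $G$, and afterwards only on $(X,\omega,P)$. Operators carry the Hilbert--Schmidt norm.

\subsection{Holonomy}

\begin{lem}\label{holonomy}
A totally stable bundle $P$ has a reduction to $K$ whose Chern connection has the following properties.
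\begin{enumerate}
\item The component $\Theta$ of the curvature in $[\fk,\fk]$ satisfies $\Theta\wedge\omega^{d-1}=0$.
\item The holonomy group has dense image in $K_\ad$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a reduction to a proper parabolic subgroup, defined outside codimension two. The determinant of its normal bundle is a quotient of some $P_\lambda$ of degree zero, so it has positive degree. Hence $P$ is stable, and (1) is the theorem of Ramanathan--Subramanian \cite{RS}. Since $P_\lambda$ is stable, its parallel endomorphisms are scalars. Every irreducible $K_\ad$-module occurs in $\End V_\lambda$ for sufficiently regular $\lambda$, by \cite{PRV}. So the holonomy fixes no nonzero vector in any nontrivial irreducible $K_\ad$-module, and (2) follows from the Peter--Weyl theorem.
\end{proof}

Conversely, (1) and (2) imply total stability, because an irreducible Hermite--Einstein bundle is stable. This accounts for the examples in the introduction, where $K$ is the closure of the holonomy group of a Hermite--Einstein metric.

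Write $\Theta=\sum\Theta_j$ according to the simple ideals. For $d\ge2$, the number $c_2(P(\fg_j))\cdot H^{d-2}$ is a positive multiple of $\|\Theta_j\|_{L^2}^2$. Thus, in every dimension, $\fg_j$ is flat if and only if $\Theta_j=0$. We denote by $|\lambda|_\cur$ the sum of the $|\lambda_i|$ over the simple roots of the curved ideals.

The slope $\mu(P_\lambda)$ is additive in $\lambda$, and depends only on the character by which the connected center of $G$ acts on $V_\lambda$.

\begin{prop}[Chern--Weil formula, {\cite[Lemma 3.2]{Sim}}]\label{CW}
Let $F\subset P_\lambda$ be a saturated subsheaf of rank $k$, and let $\Pi$ be the orthogonal projection onto $F$. Then $\Pi$ has square integrable first derivatives, and
\[
k\,\mu(P_\lambda)-\deg F \ = \ c_d\int_X|\nabla\Pi|^2\,\omega^d,
\]
where $c_d>0$ depends only on $d$. \qed
\end{prop}

\subsection{Spectral gaps}

For $g=(g_1,g_2)\in K_\ad^2$, let $\delta_r(g)$ be the infimum of $|g_1v-v|^2+|g_2v-v|^2$ over all unit vectors $v$ in nontrivial irreducible $K_\ad$-modules with highest weight of norm at most $r$. We call $g$ \textit{dense} if it generates a dense subgroup.

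\begin{prop}\label{gap}
\begin{enumerate}
\item {\rm(Field \cite{Field})} The dense pairs form a nonempty open subset of $K_\ad^2$.
\item {\rm(Varj\'u \cite[Theorem 6]{Var})} There are $r_0$ and $c>0$, depending only on $K_\ad$, such that $\delta_r(g)\ge c\,\delta_{r_0}(g)(\log r)^{-2}$ for all $g$ and all $r\ge r_0$.
\item {\rm(Benoist--de Saxc\'e \cite{BS}, extending Bourgain--Gamburd \cite{BG})} Suppose that $K_\ad$ is simple, $g$ is dense, and $\Ad\,g_1$, $\Ad\,g_2$ have algebraic entries in some basis. Then $\inf_r\delta_r(g)>0$. \qed
\end{enumerate}
\end{prop}

\noindent Parts (2) and (3) are stated in the references for probability measures. We have applied them to the measure with mass $1/2$ at the identity and $1/8$ at each $g_j^{\pm1}$.

\section{Borel-stable subspaces}

The goal of this section is Theorem \ref{iso}. Note that $w(U)$ is dominant, since $\det U$ is a highest weight line in an exterior power.

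\subsection{Degeneration to a Borel-stable subspace}

The following standard observation will be used twice.

\begin{lem}\label{degen}
Let $\Gamma$ be a connected reductive group, $V$ a $\Gamma$-module and $F\subset V$ a subspace of dimension $k$. Suppose that $U$ is a Borel-stable subspace lying in the closure of the orbit of $F$ in the Grassmannian. Then there is a $\Gamma$-map from $\wedge^kV$ to the irreducible module of highest weight $w(U)$ which is nonzero on $\det F$.
\end{lem}

\begin{proof}
The line $\det U$ generates an irreducible submodule of $\wedge^kV$. Choose an equivariant projection onto it. The submodule generated by $\det F$ is closed, so it contains $\det U$. Hence the projection cannot vanish on $\det F$.
\end{proof}

\noindent Such a subspace $U$ always exists, by Borel's fixed point theorem.

\subsection{Distribution of weights}

\begin{lem}\label{weights}
Let $V$ be an irreducible $G$-module of dimension $n$, and $U\subset V$ a $B$-stable subspace of dimension $k$.
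\begin{enumerate}
\item We have $k(n-k)/n\le C|w(U)|$.
\item Let $h$ be a fundamental coweight, regarded as an operator on $V$. For every Lipschitz function $\varphi\colon\mathbb R\to\mathbb R$,
\[
\Big|\tr_U\varphi(h)-\frac kn\tr_V\varphi(h)\Big| \ \le \ C\,\Lip(\varphi)\,|w(U)|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Give $V$ a $K$-invariant metric, and let $\Pi$ be the orthogonal projection onto $U$. For each positive root $\alpha$, choose a root vector $e$ with $[e,e^*]=\alpha^\vee$. Since $e\Pi=\Pi e\Pi$, we have
\[
\langle w(U),\alpha^\vee\rangle \ = \ \tr(\Pi[e,e^*]) \ = \ \|\Pi e\|^2-\|e\Pi\|^2 \ = \ \|\Pi e(1-\Pi)\|^2 \ = \ \|[\Pi,e]\|^2 .
\]
The commutator $[\Pi,e^*]$ has the same norm, and $\Pi$ commutes with $T$. Therefore
\begin{equation}\label{comm}
\|[\Pi,\xi]\|^2 \ \le \ C\,|\xi|^2\,|w(U)| \qquad\text{for all } \xi\in\fg.
\end{equation}

(1) By Schur's lemma, the traceless endomorphisms of $V$ contain no invariant. So the Casimir operator on them is bounded below by a positive constant depending only on $G$. Apply this to $\Pi-k/n$, whose squared norm is $k(n-k)/n$, and use \eqref{comm}.

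(2) We use two elementary facts. Firstly, if $A$ is Hermitian, then
\[
\|[\Pi,\varphi(A)]\| \ \le \ \Lip(\varphi)\,\|[\Pi,A]\|,
\]
as one sees entry by entry in an eigenbasis of $A$. Secondly, for any operators $A_1$ and $A_2$,
\[
\tr(\Pi[A_1,A_2]) \ = \ \tr\big(\Pi A_1(1-\Pi)A_2\Pi\big)-\tr\big(\Pi A_2(1-\Pi)A_1\Pi\big),
\]
and this has absolute value at most $2\|[\Pi,A_1]\|\,\|[\Pi,A_2]\|$.

Now consider the smooth function on $K$ given by
\[
u(g) \ = \ \tr\big(\Pi\,g\,\varphi(h)\,g^{-1}\big) \ = \ \tr\big(\Pi\,\varphi(\Ad_g h)\big).
\]
Its derivative along a unit vector $\xi\in\fk$ is $\tr(\Pi[\xi,\varphi(\Ad_gh)])$. By the two facts and \eqref{comm}, this is at most $C\,\Lip(\varphi)|w(U)|$ in absolute value. As $K$ is compact and connected, $u(1)$ differs from the mean of $u$ by at most $C\,\Lip(\varphi)|w(U)|$. Finally $u(1)=\tr_U\varphi(h)$, and the mean of $u$ is $\frac kn\tr_V\varphi(h)$ by Schur's lemma.
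\end{proof}

\subsection{The isoperimetric inequality}

\begin{theorem}\label{iso}
There is a constant $c>0$, depending only on $G$, such that every $B$-stable subspace $U\subset V_\lambda$ of dimension $k$, with $0<k<n=\dim V_\lambda$, satisfies
\[
|w(U)| \ \ge \ c\,m(\lambda)\,\frac{k(n-k)}{n}.
\]
\end{theorem}

\begin{proof}
We use induction on the semisimple rank, the statement being empty for a torus. Write $V=V_\lambda$, $w=w(U)$ and $m=m(\lambda)$. Replacing $U$ by its annihilator in $V^*$ changes neither $|w|$ nor $m$. So we may assume $k\le n/2$, and we must show that $mk\le C|w|$. By Lemma \ref{weights} (1),
\begin{equation}\label{trivial}
k \ \le \ C|w|.
\end{equation}
Put $L=\max_i\lambda_i$, so that $m\le L$. In view of \eqref{trivial}, we may assume that $L$ is larger than any given constant.

\medskip
\noindent\textit{Step 1: Passage to a monomial module.} Choose a simple root $\alpha$ whose coroot takes the value $-L$ on the lowest weight of $V$. Let $M$ and $\fu$ be the Levi subgroup and the nilradical of the corresponding maximal parabolic subgroup containing $B$. Put $B_M=B\cap M$ and $D=\dim\fu$. The coefficient of $\alpha$ defines gradings
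\[
\fu=\bigoplus_{j\ge1}\fu_j,\qquad V=\bigoplus_{t\ge0}V^t,\qquad U=\bigoplus_{t\ge0}U^t,
\]
where $V^0$ contains the lowest weight vector $v$. The $M$-module $V^0$ is irreducible, and all nonzero coefficients of its highest weight are at least $m$. Let $n_0=\dim V^0$. Weyl's dimension formula gives
\begin{equation}\label{weyl}
n \ \le \ Cn_0L^D.
\end{equation}

Let $\mathcal U(\fu)$ be the enveloping algebra. The kernel of the surjection $\mathcal U(\fu)\otimes V^0\to V$ from the generalized Verma module is generated by the lowest weight vector $e_\alpha^{L+1}\otimes v$. Hence this surjection is bijective in degrees at most $L$.

Let $S=\Sym\,\fu$, graded so that $\fu_j$ has degree $j$. Taking leading terms for the Poincar\'e--Birkhoff--Witt filtration, we obtain from $\bigoplus_{t\le L}U^t$ a graded $S$-submodule
\[
W \ \subset \ (S\otimes V^0)/(\text{terms of degree}>L).
\]
It is stable under $B_M$, and $W^t$ has the same $T$-weights as $U^t$.

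The group $\Gamma=\prod_j\GL(\fu_j)\times M$ acts on $S\otimes V^0$, the first factor through $S$ and the second through $V^0$. The original action of $M$ is given by the diagonal embedding $M\to\Gamma$. Graded submodules with a given Hilbert function form a projective scheme with an action of $\Gamma$. So the closure of $\Gamma\cdot W$ contains a Borel-fixed submodule $W'$. Taking root vectors $x_1,\dots,x_D$ as a basis of $\fu$, we have
\[
W' \ = \ \bigoplus_{\deg a\le L}x^a\otimes U_a ,
\]
where $a\in\mathbb Z_{\ge0}^D$, where $\deg a$ is the degree of the monomial $x^a$, and where each $U_a\subset V^0$ is $B_M$-stable. The function $r(a)=\dim U_a$ is nondecreasing in each coordinate, and $\sum_{\deg a=t}r(a)=\dim U^t$.

\medskip
\noindent\textit{Step 2: The function $r$ is nearly constant.} Put $r_0=kn_0/n$ and $\varepsilon=|w|/L$. Suppose that $\varphi$ vanishes on $[L,\infty)$ and $\Lip(\varphi)\le C/L$. The grading of $V$ is given by a fundamental coweight, up to a shift. So Lemma \ref{weights} (2) says that
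\begin{equation}\label{test}
\Big|\sum_a\varphi(\deg a)\,(r(a)-r_0)\Big| \ \le \ C\varepsilon.
\end{equation}
Let $\Delta=\deg(1,\dots,1)$ and $\ell=\lfloor L/(8\Delta)\rfloor\ge1$. Consider the sets
\[
\Sigma=\{a:\deg a<\ell\} \ \subset \ I=\{0,\dots,\ell-1\}^D.
\]
We claim that
\begin{equation}\label{constant}
\sum_{a\in\Sigma}|r(a)-r_0| \ \le \ C\varepsilon.
\end{equation}

Let $\varphi$ be equal to $1$ on $(-\infty,L/8]$, equal to $0$ on $[L/4,\infty)$, and linear in between. Every exponent can be written uniquely as $2a+\delta$ with $\delta\in\{0,1\}^D$. The numbers $\varphi(\frac12\deg(2a+\delta))$ and $\varphi(\deg a)$ differ by at most $C/L$, and both vanish unless $\deg(2a+\delta)\le L$. Moreover, $\sum_{\deg a\le L}(r(a)+r_0)\le2k$, and $k/L\le C\varepsilon$ by \eqref{trivial}. Applying \eqref{test} to $\varphi(t/2)$ and to $\varphi(t)$, we therefore obtain
\[
\sum_{a,\delta}\varphi(\deg a)\,\big(r(2a+\delta)-r(a)\big) \ \le \ C\varepsilon.
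\]
All terms are nonnegative, and $\varphi(\deg a)=1$ on $I$. Keeping only those with $a\in I$, we get
\[
\sum_{I'}r \ - \ 2^D\sum_Ir \ \le \ C\varepsilon, \qquad\text{where } I'=\{0,\dots,2\ell-1\}^D.
\]
The cube $I'$ is the disjoint union of the $2^D$ translates $I+\ell\delta$. By monotonicity, the sum of $r$ over each translate is at least $\sum_Ir$. On the translate with $\delta=(1,\dots,1)$, we even have $r\ge R:=\max_Ir$. Hence
\[
\sum_{a\in I}(R-r(a)) \ \le \ C\varepsilon.
\]
Now apply \eqref{test} to the function $\max(1-t/\ell,0)$. Only exponents in $\Sigma$ contribute, and their total weight is at least $c\,\ell^D$. We find that $\ell^D|R-r_0|\le C\varepsilon$, and \eqref{constant} follows.

\medskip
\noindent\textit{Step 3: Comparison of weights.} Let $W_1$ and $W_1'$ be the parts of $W$ and $W'$ of degree less than $\ell$. The $\Gamma$-weight of $\det W_1'$ is $(\theta,\nu)$, where
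\[
\theta=\sum_{a\in\Sigma}r(a)\,a,\qquad \nu=\sum_{a\in\Sigma}w(U_a).
\]
Write $|\cdot|_M$ for the seminorm defined by the simple coroots of $M$. It is additive on $M$-dominant weights, so the induction hypothesis gives
\[
|\nu|_M \ \ge \ c\,m\sum_{a\in\Sigma}\frac{r(a)(n_0-r(a))}{n_0}.
\]
(If $n_0=1$, both sides are zero.) The function $t(n_0-t)/n_0$ is $1$-Lipschitz on $[0,n_0]$, and its value at $r_0$ is at least $r_0/2$. Also $|\Sigma|\ge cL^D$, so $|\Sigma|\,r_0\ge ck$ by \eqref{weyl}. Using \eqref{constant} and $m\varepsilon\le|w|$, we conclude that
\begin{equation}\label{nulower}
|\nu|_M \ \ge \ c\,mk-C|w|.
\end{equation}

On the other hand, by Lemma \ref{degen}, the line $\det W_1$ has nonzero image under a $\Gamma$-map to $Y_\theta\otimes Y_\nu$. Here $Y_\theta$ and $Y_\nu$ are the irreducible modules for the two factors of $\Gamma$. This line is stable under the diagonal $B_M$, so $w(W_1)$ is a highest weight of $Y_\theta\otimes Y_\nu$ as a module for the diagonal $M$. Hence
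\[
w(W_1) \ = \ \nu+\tau
\]
for some weight $\tau$ of $Y_\theta$, restricted to $T$.

We bound $w(W_1)$ and $\tau$. Each $w(U^t)$ is $M$-dominant, and $w(W_1)=\sum_{t<\ell}w(U^t)$. Thus $|w(W_1)|_M\le|w|$. Next, by \eqref{constant},
\[
\theta \ = \ r_0\sum_{a\in\Sigma}a+\theta', \qquad\text{with } \|\theta'\|\le CL\varepsilon=C|w|.
\]
The set $\Sigma$ is invariant under permutations of variables of equal degree. So the first summand is a real combination of the determinant characters of the groups $\GL(\fu_j)$, and these vanish on the coroots of $M$. Since $\tau$ lies in the convex hull of the Weyl group orbit of $\theta$, it follows that $|\tau|_M\le C|w|$. Therefore $|\nu|_M\le C|w|$, and \eqref{nulower} gives $mk\le C|w|$.
\end{proof}

\begin{remark}
The factor $m(\lambda)$ is optimal for every $\lambda$. Assume that $G$ is semisimple and simply connected, with fundamental weights $\varpi_i$, and that $\lambda_i=m(\lambda)$. Cartan multiplication by the highest weight vector of $V_{\lambda_i\varpi_i}$ embeds $V_{\lambda-\lambda_i\varpi_i}$ in $V_\lambda$. The image $U$ is $B$-stable, with $k\le n/2$ and $|w(U)|=k\,m(\lambda)$.
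\end{remark}

\section{Subsheaves of rank one}

From now on $P$ is totally stable, with the connection of Lemma \ref{holonomy}. By a \textit{cover} we mean a generically finite surjective morphism $f\colon Y\to X$ from a connected projective manifold. Degrees on $Y$ are taken with respect to $f^*H$.

The next statement is a version of the theorem of Nakayama and H\"oring--Peternell which is uniform in the weight and in the cover. We give a direct proof.

\begin{prop}\label{line}
Suppose $d\ge2$. There is a constant $c>0$ with the following property. For every dominant weight $\nu$, every cover $f\colon Y\to X$ and every line bundle $A$ with a nonzero map to $f^*P_\nu$,
\[
\frac{\deg A}{\deg f} \ \le \ \mu(P_\nu)-c\,|\nu|_\cur .
\]
\end{prop}

\begin{proof}
We may assume that $G$ is not a torus. Let $\pi\colon Z=P/B\to X$ be the flag bundle, with fibers $K/T_K$ of dimension $N$. Let $\cL_\nu$ be the line bundle on $Z$ given by Borel--Weil, so that $\pi_*\cL_\nu=P_\nu$. The connection splits the tangent bundle of $Z$ into vertical and horizontal complex subbundles. By the structure equation, the Chern form of $\cL_\nu$ has no mixed terms, and can be written as
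\[
\eta_\nu \ = \ \eta^v_\nu+\Theta_\nu+\kappa_\nu .
\]
Here $\eta_\nu^v$ is vertical. The horizontal form $\Theta_\nu$ is obtained by pairing $\Theta$ with the moment map of $\cL_\nu$ on the fiber. It has mean zero over each fiber, and $\Theta_\nu\wedge\omega^{d-1}=0$. The form $\kappa_\nu$ comes from the central part of the curvature. It is pulled back from $X$, and $\int_X\kappa_\nu\wedge\omega^{d-1}=\mu(P_\nu)$.

Let $\beta$ be the sum of the positive roots and put $\eta=\eta_\beta$. Then $\kappa_\beta=0$, and $\eta^v$ is an invariant K\"ahler form on each fiber. Let $dv$ be the multiple of $(\eta^v)^N$ which has mass one on the fibers, and set
\[
\Omega_0=dv\wedge\omega^{d-1},\qquad \Psi=dv\wedge\Theta_\beta\wedge\omega^{d-2}.
\]
The form $\Omega_0$ is a constant multiple of $\eta^N\wedge\omega^{d-1}$, so it is closed.

We claim that there is a smooth real function $u$ on $Z$, of mean zero on every fiber, such that
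\begin{equation}\label{solve}
dd^c(u\,\Omega_0) \ = \ dd^c\Psi.
\end{equation}
Define a function $q$ by $\Theta_\beta^2\wedge\omega^{d-2}=q\,\omega^d$. Then
\[
\eta^{N+1}\wedge\omega^{d-2} \ = \ (N+1)(\eta^v)^N\wedge\Theta_\beta\wedge\omega^{d-2}+\binom{N+1}{2}\,q\,\eta^{N-1}\wedge\omega^d.
\]
The left side is closed. Hence $dd^c\Psi=q'\,dv\wedge\omega^d$, where $q'$ is a constant multiple of the fiberwise Laplacian of $q$. On each fiber, $q$ is a quadratic polynomial in the moment map. So $q'$ is a section of the bundle associated to a finite sum $\mathcal H$ of nontrivial isotypic components of $C^\infty(K/T_K)$.

As $\Omega_0$ is closed, we have
\[
\int_Z u'\,dd^c(u\,\Omega_0) \ = \ -\int_Zdu'\wedge d^cu\wedge\Omega_0
\]
for all functions $u$ and $u'$, and only horizontal derivatives contribute on the right. Thus, on sections of the bundle associated to $\mathcal H$, the operator $u\mapsto dd^c(u\,\Omega_0)/(dv\wedge\omega^d)$ is a nonzero multiple of $\nabla^*\nabla$. This operator is elliptic and self-adjoint. Its kernel consists of parallel sections, so it is zero by Lemma \ref{holonomy} (2). The operator is therefore invertible, which proves the claim.

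Fix a small $\epsilon>0$. The form
\[
\Omega \ = \ (1-\epsilon u)\Omega_0+\epsilon\Psi \ = \ dv\wedge\big((1-\epsilon u)\,\omega^{d-1}+\epsilon\,\Theta_\beta\wedge\omega^{d-2}\big)
\]
is semipositive, and it is $dd^c$-closed by \eqref{solve}. It satisfies $\pi_*\Omega=\omega^{d-1}$, and does not depend on $\nu$.

A nonzero map $A\to f^*P_\nu$ is a nonzero section of $\cL_\nu\otimes A^{-1}$ on $Y\times_XZ$. The pullback of $\Omega$ has nonnegative integral over the divisor of this section. By the Poincar\'e--Lelong formula, this says that
\[
0 \ \le \ \deg f\cdot\mu(P_\nu)-\deg A+\epsilon\deg f\int_Zdv\wedge\Theta_\nu\wedge\Theta_\beta\wedge\omega^{d-2}.
\]
Fix an invariant inner product on each simple ideal of $\fk$. By Schur orthogonality, the mean of $\Theta_\nu\wedge\Theta_\beta$ over a fiber is
\[
\sum_jc_j\,(\nu,\beta)_j\,\langle\Theta_j\wedge\Theta_j\rangle,
\]
where $c_j>0$ is independent of $\nu$, and $(\nu,\beta)_j$ is the inner product of the components in the $j$th ideal. Since $\Theta_j$ is real, primitive and of type $(1,1)$, the form $\langle\Theta_j\wedge\Theta_j\rangle\wedge\omega^{d-2}$ is a negative multiple of $|\Theta_j|^2\omega^d$. As $\nu$ is dominant and $\beta$ is regular dominant, the last integral is at most $-c|\nu|_\cur$.
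\end{proof}

\section{Bounds on the Segre invariants}

\subsection{The lower bound for curved weights}

\begin{prop}\label{lower}
There is a constant $c>0$ such that for every curved dominant weight $\lambda$, every cover $f\colon Y\to X$ and all $0<k<n=\dim V_\lambda$,
\[
s_k(f^*P_\lambda) \ \ge \ c\,(\deg f)\,m(\lambda)\,k(n-k).
\]
\end{prop}

\begin{proof}
The statement is empty for $d=1$. Let $F\subset f^*P_\lambda$ have rank $k$. After choosing a frame of $P$, its fiber at a general point of $Y$ is a subspace of $V_\lambda$. Let $U$ be a $B$-stable subspace in the closure of its $G$-orbit, and put $\nu=w(U)$. The $G$-map $\wedge^kV_\lambda\to V_\nu$ of Lemma \ref{degen} induces a nonzero map
\[
\det F \ \longrightarrow \ f^*P_\nu.
\]
Since $V_\nu$ is a summand of $\wedge^kV_\lambda$, we have $\mu(P_\nu)=k\mu(P_\lambda)$ and $|\nu|_\cur=|\nu|$. By Proposition \ref{line} and Theorem \ref{iso},
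\[
k\deg f^*P_\lambda-n\deg F \ \ge \ c\,n\,(\deg f)\,|\nu| \ \ge \ c\,(\deg f)\,m(\lambda)\,k(n-k). \qedhere
\]
\end{proof}

\subsection{Upper bounds}

Let $\varpi_i$ be the fundamental weights in the rational span of the roots. Fix an integer $b\ge1$ such that every $b\varpi_i$ lies in the root lattice.

\begin{prop}\label{upper}
Let $\lambda$ be dominant, with $n=\dim V_\lambda\ge2$.
\begin{enumerate}
\item For $0<k<n$, we have $s_k(P_\lambda)\le C(1+|\lambda|_\cur)\,k(n-k)$.
\item Suppose $\lambda_i\neq0$. Then $\gamma(P_\lambda)\le C\lambda_i$. If $\alpha_i$ belongs to a flat ideal, then $\gamma(P_\lambda)\le C$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that for each dominant $\nu$ there is a line bundle $A$ such that $P_\nu\otimes A^{-1}$ is globally generated and
\begin{equation}\label{generate}
\mu(P_\nu)-\deg A \ \le \ C(1+|\nu|_\cur).
\end{equation}
Write $\nu=\nu'+\sum_j\lfloor\nu_j/b\rfloor\,b\varpi_j$, and let $\nu^\flat$ be the part of the sum which belongs to flat ideals. The bundle $P_{\nu^\flat}$ is unitary flat. By Nakano vanishing and Castelnuovo--Mumford regularity, $P_{\nu^\flat}\otimes K_X\otimes H_1^{d+1}$ is globally generated for a fixed very ample $H_1$. Up to characters of $G$, there are only finitely many possibilities for $\nu'$. Now $P_\nu$ is a quotient of the tensor product of $P_{\nu^\flat}$, of $P_{\nu'}$, and of at most $|\nu|_\cur$ bundles $P_{b\varpi_j}$. Since slopes add, \eqref{generate} follows.

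(1) Since $s_k(W)=s_{n-k}(W^*)$, we may assume $k\le n/2$. Take $\nu=\lambda$ above. Then $k$ general sections give a subsheaf $A^{\oplus k}\subset P_\lambda$, and the bound follows.

(2) Put $\lambda'=\sum_{j\ne i}\lfloor\lambda_j/b\rfloor\,b\varpi_j$ and $\nu=\lambda-\lambda'$. Then $|\nu|_\cur\le\lambda_i+C$, and $|\nu|_\cur\le C$ if $\alpha_i$ belongs to a flat ideal. Choose a nonzero map $A\to P_\nu$ as in \eqref{generate}. Cartan multiplication has no zero divisors, so it gives an injection
\[
A\otimes P_{\lambda'} \ \longrightarrow \ P_\lambda .
\]
The source has slope $\deg A$, and the target has slope $\mu(P_\nu)$. By Weyl's formula, the source has rank at most $n/(\lambda_i+1)\le n/2$. Hence $\gamma(P_\lambda)\le2(\mu(P_\nu)-\deg A)$, as required.
\end{proof}

\subsection{A lower bound for all weights}

\begin{prop}\label{log}
If $n=\dim V_\lambda\ge2$, then $\gamma(P_\lambda)\ge c\,(\log n)^{-2}$.
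\end{prop}

\begin{proof}
By Lemma \ref{holonomy} and Proposition \ref{gap} (1), there are two smooth loops at a point $x_0$ whose holonomies form a dense pair in $K_\ad$. Since $X$ is orientable, its tangent bundle is trivial along each loop. Using the exponential map, we obtain a ball $O$ around $x_0$ and two smooth families of open embeddings
\[
\Phi^j_t\colon O\to X\qquad(j=1,2,\quad 0\le t\le1),
\]
such that $\Phi^j_0$ and $\Phi^j_1$ are the inclusion, and $t\mapsto\Phi^j_t(x_0)$ is the $j$th loop. Trivialize the $K$-bundle over $O$, and let $g_j(x)$ be the holonomy of $t\mapsto\Phi^j_t(x)$. The function $\delta_{r_0}$ is continuous, and positive on dense pairs. After shrinking $O$, we may assume that $\delta_{r_0}(g(x))\ge c$ on $O$, and that the Jacobians of the $\Phi_t^j$ are bounded below.

Let $s$ be a traceless section of $\End P_\lambda$ with square integrable first derivatives. Integrating along the loops and changing variables, we get
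\begin{equation}\label{loops}
\sum_j\int_O|g_j(x)s(x)-s(x)|^2 \ \le \ C\int_X|\nabla s|^2.
\end{equation}
The traceless part of $\End V_\lambda$ is a sum of nontrivial irreducible $K_\ad$-modules, with highest weights of norm at most $C|\lambda|\le Cn$. By Proposition \ref{gap} (2), the left side of \eqref{loops} is at least $c(\log n)^{-2}\int_O|s|^2$. Next, Kato's inequality and the Poincar\'e inequality for the function $|s|$ give
\[
\int_X|s|^2 \ \le \ C\int_O|s|^2+C\int_X|\nabla s|^2.
\]
Therefore $\int_X|s|^2\le C(\log n)^2\int_X|\nabla s|^2$.

Now let $F\subset P_\lambda$ be saturated of rank $k$, and take $s=\Pi-k/n$. Then $|s|^2=k(n-k)/n$ almost everywhere. Proposition \ref{CW} gives
\[
k\deg P_\lambda-n\deg F \ \ge \ c\,(\log n)^{-2}\,k(n-k). \qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $P$ be totally stable. There are constants $c,C>0$ with the following properties, for every dominant $\lambda$ with $n=\dim V_\lambda\ge2$.
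\begin{enumerate}
\item If $\lambda$ is curved, then $c\,m(\lambda)\le\gamma(P_\lambda)\le C\,m(\lambda)$, and
\[
c\,m(\lambda)\,k(n-k) \ \le \ s_k(P_\lambda) \ \le \ C\,|\lambda|\,k(n-k) \qquad (0<k<n).
\]
\item If $\lambda$ is not curved, then $c\,(\log n)^{-2}\le\gamma(P_\lambda)\le C$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are Propositions \ref{lower} and \ref{log}. The upper bounds are Proposition \ref{upper}.
\end{proof}

\begin{cor}\label{CY}
Suppose that $d\ge2$ and that $X$ is Calabi--Yau or hyperk\"ahler, with holonomy $\mathrm{SU}(d)$ or $\mathrm{Sp}(d/2)$. There is a constant $c>0$ such that, for all $m\ge1$, every subsheaf $F$ of rank $k$ of the rank $n$ bundle $\Sym^m\Omega_X$ satisfies
\[
\deg F \ \le \ -c\,m\,\frac{k(n-k)}{n}.
\]
For all $m$ and $k$, this is optimal up to the value of $c$.
\end{cor}

\begin{proof}
Let $P$ be the $\mathrm{SL}_d$-bundle or $\mathrm{Sp}_d$-bundle of frames of $\Omega_X$. The Ricci-flat metric in $c_1(H)$ shows that $P$ is totally stable and not flat. We have $\Sym^m\Omega_X=P_{m\varpi_1}$, so Theorem \ref{main} (1) applies.
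\end{proof}

\noindent The same statement holds for $\Sym^mT_X$, by duality.

\section{Bundles over a curve}

In this section $X$ is a curve of genus $g\ge2$, and the adjoint group of $G$ is simple. A property holds for a \textit{very general} bundle if it holds outside countably many proper closed substacks of the stack of $G$-bundles of a given topological type.

\begin{theorem}\label{curve}
There is a constant $c>0$ such that a very general $G$-bundle $P$ of a given topological type satisfies
\[
c\,k(n-k) \ \le \ s_k(P_\lambda) \ \le \ g\,k(n-k)
\]
for all dominant $\lambda$ and all $0<k<n=\dim V_\lambda$.
\end{theorem}

\begin{proof}
The upper bound is that of \cite{MS}. The stack is irreducible, and each $s_k(P_\lambda)$ is lower semicontinuous. So it suffices to find one bundle satisfying the lower bound.

Take a smooth $G$-bundle of the given type. The type of its adjoint bundle is a central element $z$ of the simply connected cover of $K_\ad$. By Proposition \ref{gap} (1), this cover contains a dense pair $(a_1,b_1)$ with algebraic entries. Every element of a compact connected semisimple group is a commutator \cite{Goto}, so the equation $[a_1,b_1][a_2,b_2]=z$ has a solution. It has one with algebraic entries, because the real algebraic numbers form a real closed field. Sending the remaining standard generators of $\pi_1(X)$ to the identity, we obtain a flat $K_\ad$-connection on the adjoint bundle. Lift it to a connection on the $G$-bundle. Since $X$ is a curve, this defines a holomorphic bundle $P$, which is totally stable.

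Now repeat the proof of Proposition \ref{log} with the loops corresponding to $a_1$ and $b_1$. In a flat trivialization, $g(x)$ is constant, with algebraic entries. Using part (3) of Proposition \ref{gap} in place of part (2) removes the logarithm.
\end{proof}

For a proper parabolic subgroup $Q\subset G$, let $s(P;Q)$ be the least degree of the normal bundle of a section of $P/Q$, as in \cite{HN}. In the curved case, Proposition \ref{lower} shows that Segre invariants grow linearly with the degree of a cover. Over a curve the growth is slower.

\begin{cor}\label{covers}
Let $P$ be very general and let $N=\dim G/Q$. There is a constant $c>0$ such that every cover $f\colon Y\to X$ satisfies
\[
s(f^*P;Q) \ \ge \ c\,(\deg f)^{1-1/N}.
\]
The exponent cannot be increased.
\end{cor}

\begin{proof}
Let $\cL$ be the relative anticanonical bundle of $\pi\colon P/Q\to X$. Then $W_j=\pi_*\cL^j$ is one of the $P_\lambda$. It has degree zero and rank at least $cj^N$. Put $e=\deg f$, and choose $j\le Ce^{1/N}$ such that $W_j$ has rank at least $2e$.

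A reduction of $f^*P$ is a map $\sigma\colon Y\to P/Q$ over $X$. Write $s=\deg\sigma^*\cL$. Let $R$ be the image of the evaluation map $W_j\to f_*\sigma^*\cL^j$. It is nonzero and has rank at most $e$, so $\mu(R)\ge\gamma(W_j)/2$. The pullback to $Y$ of the maximal destabilizing subsheaf of $R$ is semistable, and maps nontrivially to $\sigma^*\cL^j$. Hence $\mu(R)\le js/e$. By Theorem \ref{curve}, we get $s\ge ce/j\ge c\,e^{1-1/N}$.

For sharpness, let $A$ be a line bundle of degree $2g+1$ on $X$. Since $W_j$ is semistable of degree zero, $\cL^j\otimes\pi^*A$ is very ample. Since $\deg W_j=0$ for all $j$, we have $\cL^{N+1}=0$. Let $v$ be the degree of $\cL$ on a fiber. The intersection of $N$ general members of $|\cL^j\otimes\pi^*A|$ is a smooth connected curve with $e=vj^N$ and $s=N(2g+1)vj^{N-1}$.
\end{proof}

\begin{remark}
Let $V$ be an orthogonal bundle of rank $2r+1$ with trivial determinant. The invariant $t(V)$ of \cite{CH} is $-2$ times the maximal degree of a Lagrangian subbundle. It equals $\frac2r\,s(P;Q)$, where $P$ is the frame bundle and $G/Q$ is the orthogonal Grassmannian, of dimension $r(r+1)/2$. So for very general $V$ in either component of the moduli space, and for every cover $f$,
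\[
t(f^*V) \ \ge \ c\,(\deg f)^{1-\frac{2}{r(r+1)}},
\]
and the exponent is sharp.
\end{remark}

\end{document}
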